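\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\err}{\mathrm{err}}
\newcommand{\defeq}{\triangleq}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}

\title{Bounded independence and testable learning for deep networks in the norm-bounded regime}
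\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a neural network of depth $R$ with $1$-Lipschitz activations and path norm $L$ is $\epsilon$-fooled by every $k$-wise independent distribution on $\{\pm1\}^n$, and by every distribution on $\RR^n$ that matches $k$ Gaussian moments, for $k=\widetilde O(R^8L^2/\epsilon^2)$. The bound involves neither the width nor the dimension, and the factor $L^2/\epsilon^2$ is necessary in the Gaussian case. For Gaussian inputs and analytic activations, a bound on spectral norms suffices, and $k$ is polynomial in the depth and polylogarithmic in the width and $1/\epsilon$. The earlier bounds known to us are exponential in the depth or polynomial in the width. We obtain pseudorandom generators and testable agnostic learners for both classes.

The proof treats each neuron as a multiplication operator on low-degree polynomials, and carries its polynomial approximation through the next activation by a unitary flow. A layer then adds a fixed amount to the square root of the degree, whereas composing polynomials multiplies the degree. We also show that the theorem on spectral norms is false on the hypercube.
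\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A distribution is $k$-wise independent if any $k$ of its coordinates look uniform. Which functions cannot distinguish such a distribution from the uniform one is a basic question in pseudorandomness, and by duality it is a question about sandwiching a function between low-degree polynomials~\cite{Baz09}. Good bounds are known for constant-depth circuits~\cite{Baz09,Bra10}, for halfspaces and functions of a few halfspaces~\cite{DGJSV10,GOWZ10}, and for polynomial threshold functions~\cite{DKN10,Kan11}. In Gaussian space the last case has recently been brought to a nearly optimal bound~\cite{PTF26}.

The same question arises in learning theory. A \emph{testable} learner~\cite{RV23} must check its distributional assumption on the data, and must be correct whenever the check passes. Gollakota, Klivans and Kothari~\cite{GKK23} showed that checking low-degree moments is enough for any class that is fooled by moment matching. What this requires is one polynomial approximation that remains valid under every distribution with the right moments.

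Neural networks with bounded weights are a natural class for both questions. Their statistical complexity is controlled by norms of the weights, with little dependence on the number of neurons~\cite{Bar98,NTS15,BFT17}. They are Lipschitz, so under the Gaussian measure itself they have polynomial approximations whose degree does not depend on the width or the depth. However, Lipschitz continuity alone does not survive a change of measure: the distance to the support of a sparse $k$-wise independent distribution is Lipschitz, and it detects that distribution.

In this paper, we ask whether norm bounds also control the amount of independence that a network needs. More precisely, \emph{can $k$ be polynomial in the depth and the norm, with at most polylogarithmic dependence on the width?} To our knowledge this was open for ReLU networks and for sigmoid networks. We answer it affirmatively.

Two techniques have been available. The first replaces every activation by a polynomial and composes the results, as in~\cite{ZLJ16,GKKT17}. The degrees multiply, so the bound is exponential in the depth. The second regards the network as an arbitrary Lipschitz function of its first layer and applies a multivariate approximation theorem, as in~\cite{DKN10,GKK23}. The degree is then polynomial in the number of first-layer neurons. The work closest to ours is that of Chandrasekaran, Klivans, Lee and Stavropoulos~\cite{CKLS25}, who give certifiable learning guarantees for networks under distribution shift, with bounds of these two types. Generators analyzed by a hybrid argument~\cite{MZ13,HKM12} can handle smooth functions of many linear forms. These are specific distributions, however, and they provide no approximation that is valid under all moment-matching distributions.

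\subsection{Our results}
A \emph{network} of depth $R$ on $n$ inputs consists of matrices $W_r\in\RR^{m_r\times m_{r-1}}$ for $1\le r\le R$, where $m_0=n$ and $m_R=1$, and an activation $\phi_{r,a}:\RR\to\RR$ for each neuron. It computes $f(x)=v_R$, where
\[
v_0=x,\qquad y_r=W_rv_{r-1},\qquad v_{r,a}=\phi_{r,a}(y_{r,a}).
\]
Its \emph{width} is $m\defeq\max_{r\ge1}m_r$. Activations may differ from neuron to neuron. Biases are therefore part of the activations, and identity activations provide skip connections.

Let $L_{1,a}$ be the Euclidean norm of row $a$ of $W_1$, and for $r\ge2$ let $L_{r,a}\defeq\sum_b|(W_r)_{ab}|L_{r-1,b}$. The \emph{path norm} of the network is $L_{R,1}$. It is at most the largest Euclidean row norm of $W_1$ times the product of the largest $\ell^1$ row norms of $W_2,\dots,W_R$.

Throughout, $\mu$ is either the uniform measure on $\Omega=\{\pm1\}^n$ or the standard Gaussian measure on $\Omega=\RR^n$. A probability measure $\nu$ on $\Omega$ \emph{matches $k$ moments} if $\EE_\nu q=\EE_\mu q$ for every polynomial $q$ of degree at most $k$. On the cube, this is $k$-wise independence.

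\begin{theorem}[Lipschitz activations]\label{thm:lipschitz}
Let $L\ge1$ and $0<\epsilon\le1/2$. There is an even integer
\[
k=O\left(R^8\,\frac{L^2}{\epsilon^2}\,\log^2\frac{RL}{\epsilon}\right)
\]
with the following property, for either choice of $\mu$. If $f$ is a network of depth $R$ with $1$-Lipschitz activations and path norm at most $L$, and $\nu$ matches $k$ moments, then $|\EE_\nu f-\EE_\mu f|\le\epsilon$.
\end{theorem}

Appending one neuron shows that the laws of $f$ under $\mu$ and $\nu$ are also close in the Wasserstein distance.

Smooth activations allow much larger weights and much smaller errors. For $0<\sigma\le1$, call $\phi$ \emph{$\sigma$-analytic} if
\[
|\phi^{(l)}(t)|\le l!\,\sigma^{1-l}\qquad\text{for all }l\ge1\text{ and }t\in\RR.
\]
By Cauchy's estimate, $\tanh$, the logistic function and softplus are $\sigma$-analytic for an absolute constant $\sigma$. So is GELU, after division by its Lipschitz constant.

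\begin{theorem}[Spectral norms]\label{thm:spectral}
Let $\mu$ be Gaussian, $L\ge1$ and $0<\epsilon\le1/2$. There is an even integer
\[
k=O\left(R^6\,\frac{L^2}{\sigma^2}\,\log^2\frac{mRL}{\sigma\epsilon}\right)
\]
with the following property. Let $f$ be a network of depth $R$ and width at most $m$ with $\sigma$-analytic activations, whose spectral norms satisfy $\norm{W_1}\cdots\norm{W_r}\le L$ for every $r$. If $\nu$ matches $k$ moments, then $|\EE_\nu f-\EE_\mu f|\le\epsilon$.
\end{theorem}

For example, polylogarithmically many moments fool, with inverse polynomial error, all spectrally normalized $\tanh$ networks of polynomial width and polylogarithmic depth.

Both theorems follow from a stronger statement, which needs only an upper bound on moments. Call $\nu$ \emph{$D$-dominated} if $\EE_\nu q^2\le4\,\EE_\mu q^2$ for every real polynomial $q$ of degree at most $D$.

\begin{theorem}[One approximation for all dominated measures]\label{thm:approx}
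In the setting of Theorem~\ref{thm:lipschitz} or Theorem~\ref{thm:spectral}, there is a real polynomial $P$ of degree at most $k/2$ such that $\EE_\nu(f-P)^2\le(\epsilon/2)^2$ for every $(k/2)$-dominated $\nu$.
\end{theorem}

Since $k$-wise independent bits can be generated from $O(k\log n)$ random bits~\cite{ABI86}, Theorem~\ref{thm:lipschitz} gives an explicit generator with that seed length. Theorem~\ref{thm:approx} also gives a testable learner. Write $\err(g)\defeq\EE(g(x)-z)^2$ for the loss on labeled examples $(x,z)$.

\begin{corollary}[Testable learning]\label{cor:learning}
Let $\mathcal F$ consist of the networks with values in $[-1,1]$ that satisfy the hypotheses of Theorem~\ref{thm:lipschitz}, or of those that satisfy the hypotheses of Theorem~\ref{thm:spectral}. Let $k$ be the corresponding bound for accuracy $\epsilon/8$. There is an algorithm that takes samples from an arbitrary distribution on $\Omega\times[-1,1]$, uses $(n+1)^{O(k)}\mathrm{poly}(1/\epsilon)$ samples and arithmetic operations, and either rejects or outputs a function $\hat f$, such that:
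\begin{enumerate}
\item if the marginal on $\Omega$ is $\mu$, it rejects with probability at most $1/10$;
\item for every distribution, it outputs an $\hat f$ with $\err(\hat f)>\inf_{f\in\mathcal F}\err(f)+\epsilon$ with probability at most $1/10$.
\end{enumerate}
\end{corollary}

Finally, two features of these bounds cannot be improved.

\begin{proposition}[Lower bounds]\label{prop:lower}\leavevmode
\begin{enumerate}
\item For Gaussian $\mu$, Theorem~\ref{thm:lipschitz} requires $k=\Omega(L^2/\epsilon^2)$, already for one neuron.
\item Theorem~\ref{thm:spectral} is false on the cube. For each $R\ge2$ there is a network of depth $R$ and width $2^{R-1}$ that satisfies its hypotheses with $\sigma=1$ and $L=R$, and whose mean changes by at least $1$ under some $(2^{R-1}-1)$-wise independent distribution.
\end{enumerate}
\end{proposition}

We have not determined the right power of $R$. In particular, we do not know whether Theorem~\ref{thm:lipschitz} needs any dependence on the depth.

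\subsection{Technical overview}
Fix a $D$-dominated measure $\nu$, and let $\Pi_d$ be the orthogonal projection in $L^2(\mu)$ onto polynomials of degree at most $d$. For a smooth network, the goal is to show that $f-\Pi_Df$ is small in $L^2(\nu)$, although $\nu$ may be singular with respect to $\mu$.

\subsubsection{Approximation via a layer-wise induction}
Knowing that a neuron $y$ is close to a polynomial is too weak an induction hypothesis. It says little about $y^2$, because the error may be concentrated where the polynomial is large. We ask for more: $yq$ should be close to $\Pi_D(yq)$ in $L^2(\nu)$ for \emph{every} polynomial $q$ of degree at most $d$. The worst such error over unit vectors $q$ is the \emph{defect} $\delta_d(y)$. The defect is a seminorm, so linear layers are easy to handle, and the case $d=0$ is the conclusion we want.

\subsubsection{Passing through an activation via a unitary flow}
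As in FT-mollification~\cite{KNW10,DKN10}, we write an activation as a superposition of the functions $\ee^{\ii sy}$. Expanding the exponential in powers of $y$ would multiply degrees. We use instead that $F_t=\ee^{\ii ty}q$ solves $\dot F_t=\ii yF_t$, and we compare it with its projection $u_t=\Pi_{d'}F_t$.

The projection solves the same equation up to an error with two parts. One is the defect of $y$ on the polynomial $u_t$, which is small by induction. The other is a polynomial of degree at most $D$, so it may be estimated under $\mu$. Multiplication by $\ee^{\ii ty}$ is unitary on $L^2(\nu)$ for any $\nu$, so these errors simply add up over time.

Using the true distribution to reduce the degree, and bounded independence to transfer an estimate on polynomials, is in the spirit of Braverman's proof for $\mathsf{AC}^0$~\cite{Bra10}. Here the reduction takes place at every neuron.

\subsubsection{Degree growth via analytic norms}
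It remains to choose $d'$. Suppose that the derivative tensors of $g$ have Euclidean norms at most $j!\rho^{-j}$. We show that multiplication by $g$ raises $\sqrt d$ by $O(\kappa/\rho)$, up to an error $\ee^{-\kappa}$. A similar square-root law underlies truncation bounds for bosonic dynamics~\cite{TAMPS22}.

For normalized weights, the chain rule gives such bounds with $\rho$ of order $\sigma/R$, whatever the width. Each layer amplifies the defect by a polynomial factor, which is absorbed by taking $\kappa=\widetilde O(R)$. Summing over the layers gives $\sqrt D=\widetilde O(R^3/\sigma)$. Lipschitz activations are first smoothed at scale $\sigma\approx\epsilon/(RL)$.

\section{Preliminaries}\label{sec:prelim}
The lemmas and facts of this section are elementary, and are proved in Appendix~\ref{app:missing}. Logarithms are natural.

\subsection{Polynomials and dominated measures}
Functions on $\Omega$ may be complex-valued. We write $\norm{g}_\mu$ and $\norm{g}_\nu$ for $L^2$ norms, $\norm{g}_\infty$ for the supremum of $|g|$ over all of $\Omega$, and $|u|_p$ for the $\ell^p$ norm of a vector.

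Let $\PP_d$ be the space of functions on $\Omega$ given by complex polynomials of degree at most $d$. Let $\Pi_d$ be the orthogonal projection of $L^2(\mu)$ onto $\PP_d$, and put $g^{=s}\defeq\Pi_sg-\Pi_{s-1}g$, with $\Pi_{-1}=0$. If $\nu$ is $D$-dominated, then considering real and imaginary parts gives
\begin{equation}\label{eq:dom}
\norm{q}_\nu\le2\norm{q}_\mu\qquad\text{for all }q\in\PP_D.
\end{equation}
A measure that matches $2D$ moments is $D$-dominated, and so is $\mu$.

\subsection{Derivatives: the cube and Gaussian space}
On the cube, $\tau_i$ flips coordinate $i$, and $\partial_ig(x)\defeq(g(x)-g(\tau_ix))/2$. Index tuples $\bi=(i_1,\dots,i_j)$ are required to have distinct entries.

In Gaussian space, $\tau_i$ is the identity, $\partial_i$ is the usual partial derivative, and all tuples are allowed. There we differentiate only smooth functions whose derivatives have polynomial growth.

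In both cases, let $\nabla^jg(x)$ be the tensor with entries $\partial_{\bi}g(x)\defeq\partial_{i_1}\cdots\partial_{i_j}g(x)$. Let $|\nabla^jg|(x)$ be its Euclidean norm, and let $\norm{\nabla^jg}_\mu$ and $\norm{\nabla^jg}_\infty$ be the corresponding norms of $|\nabla^jg|$. The Fourier--Walsh and Hermite expansions (see~\cite{OD14}) give
\begin{equation}\label{eq:parseval}
\norm{\nabla^jg}_\mu^2=\sum_{s\ge0}s(s-1)\cdots(s-j+1)\norm{g^{=s}}_\mu^2 .
\end{equation}

\begin{fact}\label{fact:linear}
If $\ell(x)=\langle w,x\rangle$ with $|w|_2\le1$, then $\norm{\ell q}_\mu\le2\sqrt D\norm{q}_\mu$ for all $q\in\PP_{D-1}$.
\end{fact}

Fix a point $x$, a tuple $\bi$ of length $j$, and an ordered partition $(I_1,\dots,I_l)$ of $\{1,\dots,j\}$. Write $\partial_{I_t}$ for the product of the $\partial_{i_c}$ with $c\in I_t$. Put $x_0=x$, and obtain $x_t$ from $x_{t-1}$ by applying the $\tau_{i_c}$ with $c\in I_t$.

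We write $\phi[t_0,\dots,t_l]$ for a divided difference, with repeated arguments allowed. The Hermite--Genocchi formula gives $|\phi[t_0,\dots,t_l]|\le\sup|\phi^{(l)}|/l!$. The second identity below is a form of the Daletskii--Krein formula.

\begin{lemma}[Product rule and chain rule]\label{lem:rules}
For $j\ge1$,
\begin{equation}\label{eq:product}
\partial_\bi(g_1\cdots g_l)(x)=\sum_{(I_1,\dots,I_l)}\ \prod_{t=1}^l(\partial_{I_t}g_t)(x_{t-1}),
\end{equation}
where the blocks may be empty. For real $y$ and smooth $\phi$,
\begin{equation}\label{eq:chain}
\partial_\bi\big(\phi(y)\big)(x)=\sum_{l=1}^j\ \sum_{(I_1,\dots,I_l)}\phi[y(x_0),\dots,y(x_l)]\prod_{t=1}^l(\partial_{I_t}y)(x_{t-1}),
\end{equation}
where the blocks are nonempty.
\end{lemma}

The point $x_{t-1}$ depends only on the indices in earlier blocks. Summing squares over the indices of the last block first, then over those of the previous block, and so on, gives the next bound.

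\begin{observation}\label{obs:triangular}
For a fixed partition, the tensor $\bi\mapsto\prod_t(\partial_{I_t}g_t)(x_{t-1})$ has Euclidean norm at most
$|\nabla^{|I_1|}g_1|(x)\prod_{t\ge2}\norm{\nabla^{|I_t|}g_t}_\infty$.
\end{observation}

\subsection{Analytic activations}
Let $G$ denote a standard Gaussian random variable.

\begin{fact}[Smoothing]\label{fact:smooth}
Let $\phi$ be $1$-Lipschitz and $0<\sigma\le1$. Then $t\mapsto\EE\,\phi(t+\sigma G)$ is $\sigma$-analytic, and differs from $\phi$ by at most $\sigma$ everywhere.
\end{fact}

\begin{lemma}[Fourier representation]\label{lem:fourier}
Let $\phi$ be $\sigma$-analytic with $\phi(0)=0$, and let $T\ge1000$. There is a continuous function $c$ with $|c(s)|\le3T^2\ee^{-\sigma|s|/2}$ such that
\[
\left|\phi(t)-\int_\RR c(s)\ee^{\ii st}\dd s\right|\le2T\ee^{-2T^2}\qquad\text{for all }t\in[-T,T].
\]
\end{lemma}

\section{Controlling degree growth via analytic norms}\label{sec:norms}
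This section concerns the reference measure $\mu$ alone. We introduce a norm that behaves well under products and activations, and show that it limits how far multiplication can raise the degree.

\subsection{Analytic norms}
\begin{definition}[Analytic norm]
For $\rho>0$, let
\[
[g]_\rho\defeq\sum_{j\ge1}\frac{\rho^j}{j!}\norm{\nabla^jg}_\infty,\qquad\norm{g}_{(\rho)}\defeq\norm{g}_\infty+[g]_\rho .
\]
\end{definition}

\begin{lemma}[Calculus of analytic norms]\label{lem:calculus}
We have $\norm{g_1g_2}_{(\rho)}\le\norm{g_1}_{(\rho)}\norm{g_2}_{(\rho)}$. For real $y$ and $s$, we have $\norm{\ee^{\ii sy}}_{(\rho)}\le\ee^{|s|[y]_\rho}$. If moreover $\phi$ is $\sigma$-analytic and $[y]_\rho<\sigma$, then
\begin{equation}\label{eq:mobius}
[\phi(y)]_\rho\le\frac{[y]_\rho}{1-[y]_\rho/\sigma}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{eq:product} and Observation~\ref{obs:triangular},
\begin{equation}\label{eq:leibniz}
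|\nabla^j(g_1g_2)|(x)\le\sum_{l=0}^j\binom jl|\nabla^lg_1|(x)\norm{\nabla^{j-l}g_2}_\infty .
\end{equation}
Multiplying by $\rho^j/j!$ and summing gives the first claim.

Next, let $\beta_j=\norm{\nabla^jy}_\infty$. For any smooth $\phi$, the term of \eqref{eq:chain} indexed by $(I_1,\dots,I_l)$ has norm at most $(\sup|\phi^{(l)}|/l!)\prod_t\beta_{|I_t|}$. There are $j!/(j_1!\cdots j_l!)$ ordered partitions with block sizes $j_1,\dots,j_l$. Hence
\begin{equation}\label{eq:majorant}
[\phi(y)]_\rho\le\sum_{l\ge1}\frac{\sup|\phi^{(l)}|}{l!}\,[y]_\rho^l .
\end{equation}
The other two claims are instances of \eqref{eq:majorant}.
\end{proof}

To exploit spectral norms, we must treat a whole layer at once. For a real vector-valued function $y$, let
\[
[y]_{\rho,2}\defeq\sum_{j\ge1}\frac{\rho^j}{j!}\sup_{|u|_2\le1}\norm{\nabla^j\langle u,y\rangle}_\infty .
\]
Then $[Wy]_{\rho,2}\le\norm W[y]_{\rho,2}$, and $[y_a]_\rho\le[y]_{\rho,2}$ for every coordinate $a$. The next lemma uses a tensor estimate of the kind studied by Mingo and Speicher~\cite{MS12}. It is the only step that has no analogue on the cube.

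\begin{lemma}[Chain rule for a layer]\label{lem:layer}
Let $\mu$ be Gaussian, and let $v_a=\phi_a(y_a)$ with each $\phi_a$ $\sigma$-analytic. If $[y]_{\rho,2}<\sigma$, then
\[
[v]_{\rho,2}\le\frac{[y]_{\rho,2}}{1-[y]_{\rho,2}/\sigma}.
\]
\end{lemma}
\begin{proof}
Put $\beta_j=\sup_{|u|_2\le1}\norm{\nabla^j\langle u,y\rangle}_\infty$, and fix $x$ and a unit vector $u$. The linear map $M_j$ that sends the basis vector $e_a$ to $\nabla^jy_a(x)$ has operator norm at most $\beta_j$.

In Gaussian space all the points $x_t$ equal $x$. So the divided difference in \eqref{eq:chain} is $c_a=\phi_a^{(l)}(y_a(x))/l!$, which does not depend on $\bi$ and satisfies $|c_a|\le\sigma^{1-l}$. Up to a permutation of tensor factors, the term of $\nabla^j\langle u,v\rangle(x)$ indexed by $(I_1,\dots,I_l)$ is
\[
\big(M_{|I_1|}\otimes\dots\otimes M_{|I_l|}\big)\sum_au_ac_a\,e_a^{\otimes l}.
\]
The vectors $e_a^{\otimes l}$ are orthonormal, so this term has norm at most $\sigma^{1-l}\prod_t\beta_{|I_t|}$. Now sum as in \eqref{eq:majorant}.
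\end{proof}

\subsection{Bounding the degree growth}
\begin{lemma}[Degree growth]\label{lem:growth}
Let $0<\rho\le1/2$, and let $0\le d<d'$ be integers. For every $g$ and every $q\in\PP_d$,
\[
\norm{gq-\Pi_{d'}(gq)}_\mu\le3\,\ee^{-\rho(\sqrt{d'}-\sqrt d)}\norm{g}_{(\rho)}\norm{q}_\mu .
\]
\end{lemma}
\begin{proof}
Let $N(F)\defeq\sum_{j\ge0}\frac{\rho^j}{j!}\norm{\nabla^jF}_\mu$. By \eqref{eq:parseval}, $\norm{\nabla^jq}_\mu\le d^{j/2}\norm q_\mu$. Applying \eqref{eq:leibniz} with $g_1=q$ and $g_2=g$, we get
\begin{equation}\label{eq:upper}
N(gq)\le\norm{g}_{(\rho)}N(q)\le\norm{g}_{(\rho)}\,\ee^{\rho\sqrt d}\norm q_\mu .
\end{equation}

For a lower bound, suppose $s>d'$ and $j\le\sqrt{d'}$. Then
\[
s(s-1)\cdots(s-j+1)\ge(d')^j\Big(1-\frac{j^2}{2d'}\Big)\ge\frac{(d')^j}2 .
\]
With $\lambda=\rho\sqrt{d'}$, it follows from \eqref{eq:parseval} that
\[
N(F)\ge\frac1{\sqrt2}\sum_{j\le\sqrt{d'}}\frac{\lambda^j}{j!}\,\norm{F-\Pi_{d'}F}_\mu .
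\]
By Markov's inequality, a Poisson variable of mean $\lambda$ exceeds $\sqrt{d'}$ with probability at most $\rho\le1/2$. The sum is therefore at least $\ee^\lambda/2$. Take $F=gq$, compare with \eqref{eq:upper}, and use $2\sqrt2<3$.
\end{proof}

\section{Polynomial approximation for analytic networks}\label{sec:main}
We now give a sufficient condition for a network to be approximated under all dominated measures. It asks that each pre-activation be smooth as a function of the input. The weights and the values of the neurons may be large, since their size enters the degree only through a logarithm.

\begin{condition}\label{cond:main}
The parameters satisfy $T\ge1000$, $2\le R\le T$, $1/T\le\sigma\le1$ and $0<\rho\le1/2$. The network has depth $R$, and the following hold.
\begin{enumerate}
\item Each first-layer neuron has the form $B\sin(\langle w,x\rangle/B)$, with $B\ge1$ and $|w|_2\le1$.
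\item For $r\ge2$, each $\phi_{r,a}$ is $\sigma$-analytic and vanishes at $0$, and each row of $W_r$ has $\ell^1$ norm at most $T$.
\item For $r\ge2$, each pre-activation satisfies $\norm{y_{r,a}}_\infty\le T$ and $[y_{r,a}]_\rho\le\sigma/4$.
\end{enumerate}
\end{condition}

Given these parameters, we set
\[
\kappa\defeq10R\log T,\qquad h\defeq\lceil\kappa/\rho\rceil,\qquad D\defeq(Rh)^2,\qquad d_r\defeq\big((R-r)h\big)^2 .
\]

\begin{theorem}[Sufficient condition for approximation]\label{thm:main}
If a network $f$ satisfies Condition~\ref{cond:main}, then $\norm{f-\Pi_Df}_\nu\le1/T$ for every $D$-dominated $\nu$.
\end{theorem}

Fix such a $\nu$ for the rest of the section. The induction runs over the following quantity.

\begin{definition}[Defect]
For a bounded continuous function $g$ and $0\le d\le D$, let
\[
\delta_d(g)\defeq\sup\big\{\norm{gq-\Pi_D(gq)}_\nu:\ q\in\PP_d,\ \norm q_\mu\le1\big\}.
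\]
\end{definition}

This is a seminorm in $g$. By \eqref{eq:dom}, each of $\norm{gq}_\nu$ and $\norm{\Pi_D(gq)}_\nu$ is at most $2\norm g_\infty$, so
\begin{equation}\label{eq:trivial}
\delta_d(g)\le4\norm g_\infty .
\end{equation}
Let $\Delta_r\defeq\max_a\delta_{d_r}(v_{r,a})$.

\begin{lemma}[Base case]\label{lem:base}
Under Condition~\ref{cond:main}, $\Delta_1\le4\ee^{-\kappa}$.
\end{lemma}

\begin{lemma}[Induction step]\label{lem:step}
Under Condition~\ref{cond:main}, $\Delta_r\le T^7(\Delta_{r-1}+\ee^{-\kappa})$ for $2\le r\le R$.
\end{lemma}

We deduce the theorem from these two lemmas before proving them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:step} gives $\Delta_r+\ee^{-\kappa}\le T^8(\Delta_{r-1}+\ee^{-\kappa})$. With Lemma~\ref{lem:base} and $\ee^{-\kappa}=T^{-10R}$, we obtain
\[
\Delta_R\le5T^{8(R-1)}T^{-10R}\le1/T .
\]
Since $d_R=0$, the left-hand side equals $\norm{f-\Pi_Df}_\nu$.
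\end{proof}

\subsection{Proof of the base case}
\begin{proof}[Proof of Lemma~\ref{lem:base}]
Let $g=B\sin(\ell/B)$ with $\ell=\langle w,x\rangle$. Put $j=D-d_1=(2R-1)h^2$, so that $j\ge h\sqrt D$. Let $\mathcal E$ be the difference between $g$ and its Taylor polynomial of degree $j-1$ in $\ell$. As $B\ge1$, we have $|\mathcal E|\le|\ell|^j/j!$.

Take $q\in\PP_{d_1}$ with $\norm q_\mu\le1$. Then $(g-\mathcal E)q\in\PP_D$, and so
\[
gq-\Pi_D(gq)=\mathcal Eq-\Pi_D(\mathcal Eq).
\]
Also $\ell^jq\in\PP_D$, and Fact~\ref{fact:linear} gives $\norm{\ell^jq}_\mu\le(2\sqrt D)^j$. By \eqref{eq:dom}, each of the two terms on the right has $L^2(\nu)$ norm at most $2(2\sqrt D)^j/j!$. Therefore
\[
\delta_{d_1}(g)\le4\left(\frac{2\ee\sqrt D}j\right)^j\le4\left(\frac{2\ee}h\right)^j\le4\ee^{-\kappa},
\]
because $h\ge2\ee^2$ and $j\ge h\ge\kappa$.
\end{proof}

\subsection{Proof of the induction step}
The main work is the case of an exponential activation.

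\begin{lemma}[Unitary flow]\label{lem:flow}
Let $y$ be real, with $\norm y_\infty\le T$ and $[y]_\rho\le b\le1$. Let $0\le d<d'\le D$, and put $\eta=3\ee^{-\rho(\sqrt{d'}-\sqrt d)}$. Then for every real $s$,
\[
\delta_d(\ee^{\ii sy})\le|s|\,\delta_{d'}(y)+(6T|s|+2)\,\ee^{|s|b}\,\eta .
\]
\end{lemma}

Assuming this lemma, the induction step follows by integrating over $s$.

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Write $y=y_{r,a}$, $\phi=\phi_{r,a}$, $d=d_r$ and $d'=d_{r-1}$. Then $\sqrt{d'}-\sqrt d=h$, so $\eta\le3\ee^{-\kappa}$. Since the defect is a seminorm, $\delta_{d'}(y)\le T\Delta_{r-1}$.

Apply Lemma~\ref{lem:fourier} to $\phi$, and bound the remainder by \eqref{eq:trivial}. Lemma~\ref{lem:flow} with $b=\sigma/4$ then gives
\begin{align*}
\delta_d(\phi(y))
&\le\int_\RR3T^2\ee^{-\sigma|s|/2}\,\delta_d(\ee^{\ii sy})\dd s+8T\ee^{-2T^2}\\
&\le3T^2\left(\frac8{\sigma^2}\,\delta_{d'}(y)+\Big(\frac{192T}{\sigma^2}+\frac{16}\sigma\Big)\eta\right)+8T\ee^{-2T^2}\\
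&\le24T^5\Delta_{r-1}+1872T^5\ee^{-\kappa}+8T\ee^{-2T^2}.
\end{align*}
We have $\kappa\le10T\log T\le2T^2$ and $T\ge1000$. So the last line is at most $T^7(\Delta_{r-1}+\ee^{-\kappa})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flow}]
Fix $q\in\PP_d$ with $\norm q_\mu\le1$. For $t$ between $0$ and $s$, define
\[
F_t\defeq\ee^{\ii ty}q,\qquad u_t\defeq\Pi_{d'}F_t .
\]
Then $u_0=q$ and $\norm{u_t}_\mu\le1$. Put $\eta'=\ee^{|s|b}\eta$. By Lemma~\ref{lem:calculus}, the analytic norms of $\ee^{\ii ty}$ and $y\ee^{\ii ty}$ are at most $\ee^{|s|b}$ and $(T+1)\ee^{|s|b}$. Lemma~\ref{lem:growth} thus gives
\begin{equation}\label{eq:tails}
\norm{F_t-u_t}_\mu\le\eta',\qquad\norm{yF_t-\Pi_{d'}(yF_t)}_\mu\le(T+1)\eta' .
\end{equation}

Since $y$ is bounded, $t\mapsto F_t$ is continuously differentiable in $L^2(\mu)$. So $t\mapsto u_t$ is a continuously differentiable curve in the finite-dimensional space $\PP_{d'}$, with derivative $\ii\,\Pi_{d'}(yF_t)$. At every point of $\Omega$,
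\[
\frac{\mathrm d}{\mathrm dt}\big(\ee^{-\ii ty}u_t\big)=-\ii\,\ee^{-\ii ty}E_t,\qquad\text{where }E_t\defeq yu_t-\Pi_{d'}(yF_t).
\]
Integrating, and using $|\ee^{\ii ty}|=1$, we find
\begin{equation}\label{eq:duhamel}
\norm{F_s-u_s}_\nu=\norm{q-\ee^{-\ii sy}u_s}_\nu\le|s|\sup_t\norm{E_t}_\nu .
\end{equation}

To bound $E_t$, we split it as
\[
E_t=\big(yu_t-\Pi_D(yu_t)\big)+\Pi_D\big(y(u_t-F_t)\big)+(\Pi_D-\Pi_{d'})(yF_t).
\]
The first term has $L^2(\nu)$ norm at most $\delta_{d'}(y)$, because $u_t\in\PP_{d'}$ and $\norm{u_t}_\mu\le1$. The other two terms lie in $\PP_D$. By \eqref{eq:dom} and \eqref{eq:tails}, their $L^2(\nu)$ norms are at most $2T\eta'$ and $2(T+1)\eta'$. Hence
\[
\norm{E_t}_\nu\le\delta_{d'}(y)+6T\eta' .
\]

Finally, $\Pi_DF_s-u_s=\Pi_D(F_s-u_s)$ lies in $\PP_D$, so its $L^2(\nu)$ norm is at most $2\eta'$. Together with \eqref{eq:duhamel}, this yields
\[
\norm{F_s-\Pi_DF_s}_\nu\le|s|\big(\delta_{d'}(y)+6T\eta'\big)+2\eta' .
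\]
Taking the supremum over $q$ completes the proof.
\end{proof}

\section{Applications}\label{sec:applications}
We verify Condition~\ref{cond:main} for the two classes of networks, and prove Theorems~\ref{thm:lipschitz}, \ref{thm:spectral} and~\ref{thm:approx}. Both classes reduce to the following normalized form.

\begin{condition}\label{cond:normalized}
All activations are $\sigma$-analytic, and one of the following holds.
\begin{enumerate}
\item $p=\infty$. The rows of $W_1$ have Euclidean norm at most $1$, and the rows of $W_2,\dots,W_R$ have $\ell^1$ norm at most $1$.
\item $p=2$. The measure $\mu$ is Gaussian, and every $W_r$ has spectral norm at most $1$.
\end{enumerate}
\end{condition}

\begin{lemma}\label{lem:normalized}
Let $f$ be a network of depth $R$ and width at most $m$ that satisfies Condition~\ref{cond:normalized}, and let $0<\epsilon\le1/2$. There are an integer
\[
D=O\left(\frac{R^6}{\sigma^2}\log^2\frac{R\,m^{1/p}}{\sigma\epsilon}\right),
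\]
depending only on $R,m^{1/p},\sigma,\epsilon$, and a real $P\in\PP_D$ such that $\norm{f-P}_\nu\le\epsilon$ for every $D$-dominated $\nu$. Here $m^{1/\infty}=1$.
\end{lemma}

The proof is in Section~\ref{sec:verify}. In the next two subsections we derive Theorem~\ref{thm:approx} from it, with $k=2D$. The other two theorems then follow. Indeed, if $\nu$ matches $k$ moments, then $\EE_\nu P=\EE_\mu P$, and both $\nu$ and $\mu$ are $D$-dominated. Hence
\[
|\EE_\nu f-\EE_\mu f|\le\norm{f-P}_\nu+\norm{f-P}_\mu\le\epsilon .
\]

\subsection{Lipschitz networks of bounded path norm}
\begin{proof}[Proof of Theorem~\ref{thm:approx} in the setting of Theorem~\ref{thm:lipschitz}]
A neuron with $L_{r,a}=0$ is constant. If this holds for the output, there is nothing to prove. Otherwise we delete such neurons and absorb their values into the next activations.

Next, rescale each neuron to $v_{r,a}/L_{r,a}$. Its activation becomes $t\mapsto\phi_{r,a}(L_{r,a}t)/L_{r,a}$, which is again $1$-Lipschitz. The rows of the first matrix are divided by $L_{1,a}$, and the later weights become $(W_r)_{ab}L_{r-1,b}/L_{r,a}$. The new weights satisfy case~(1) of Condition~\ref{cond:normalized}, and the new network computes $f/L_{R,1}$.

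Now smooth every activation by Fact~\ref{fact:smooth}, with $\sigma=\epsilon/(4RL)$. The largest pointwise error in a layer exceeds that in the previous layer by at most $\sigma$. So the output changes by at most $\epsilon/(4L)$ everywhere.

Apply Lemma~\ref{lem:normalized} with $p=\infty$ and accuracy $\epsilon/(4L)$, and multiply the resulting polynomial by $L_{R,1}\le L$. The total error is at most $\epsilon/2$, and
$D=O\big(R^8(L/\epsilon)^2\log^2(RL/\epsilon)\big)$.
\end{proof}

\subsection{Analytic networks of bounded spectral norm}
\begin{proof}[Proof of Theorem~\ref{thm:approx} in the setting of Theorem~\ref{thm:spectral}]
If some $W_r$ vanishes, then $f$ is constant. Otherwise put $L_r=\norm{W_1}\cdots\norm{W_r}\le L$. Replace $W_r$ by $W_r/\norm{W_r}$, and replace $\phi_{r,a}$ by $t\mapsto\phi_{r,a}(L_rt)/L_r$.

The new network computes $f/L_R$. Its activations are $(\sigma/L)$-analytic, and it satisfies case~(2) of Condition~\ref{cond:normalized}. Apply Lemma~\ref{lem:normalized} with $p=2$ and accuracy $\epsilon/(2L)$, and multiply the polynomial by $L_R$.
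\end{proof}

\subsection{Verifying the sufficient condition}\label{sec:verify}
\begin{proof}[Proof of Lemma~\ref{lem:normalized}]
We first center the network and make its neurons bounded. We then estimate their analytic norms.

\smallskip\noindent\textbf{Centering:}
Subtract from each neuron its value at the input $0\in\RR^n$. This replaces $\phi_{r,a}(t)$ by
\[
\phi_{r,a}\big(t+y_{r,a}(0)\big)-\phi_{r,a}\big(y_{r,a}(0)\big),
\]
and changes $f$ by a constant. We may therefore assume that all activations vanish at $0$. In particular $|\phi_{r,a}(t)|\le|t|$.

\smallskip\noindent\textbf{Truncation:}
Put $B=2(m^{1/p}/\epsilon)^{1/2}$. Replace each linear form $\ell=y_{1,a}$ by $B\sin(\ell/B)$ before applying $\phi_{1,a}$. The result $\tilde f$ is a network of depth $R'=R+1$. Its first matrix is $W_1$, its first activations are sines, and its second matrix is the identity. The sine activation is $\sigma$-analytic, since $B\ge1$.

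For both choices of $\mu$ we have $\EE_\mu\ell^6\le15$. So for any $3$-dominated $\nu$,
\[
\norm{\ell-B\sin(\ell/B)}_\nu\le\frac{\norm{\ell^3}_\nu}{6B^2}\le\frac2{B^2}.
\]
Consider the vector of the $L^2(\nu)$ errors of the neurons in a layer. Its $\ell^p$ norm does not increase from one layer to the next. For $p=\infty$ this is the triangle inequality, and for $p=2$ it follows from the spectral norm bound. Hence
\begin{equation}\label{eq:truncation}
\norm{f-\tilde f}_\nu\le2m^{1/p}/B^2=\epsilon/2 .
\end{equation}

From now on $y_r$ and $v_r$ refer to $\tilde f$. Set
\[
T=\max\{1000,\ R',\ 1/\sigma,\ 2/\epsilon,\ Bm^{1/p}\},\qquad\rho=\frac\sigma{4R'} .
\]
We have $|v_1(x)|_p\le Bm^{1/p}$ for all $x$, and later layers do not increase this norm. So $\norm{y_{r,a}}_\infty\le T$ for $r\ge2$. The rows of all matrices after the first have $\ell^1$ norm at most $m^{1/p}\le T$.

\smallskip\noindent\textbf{Smoothness:}
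Let $b_r=\max_a[y_{r,a}]_\rho$ if $p=\infty$, and let $b_r=[y_r]_{\rho,2}$ if $p=2$. A linear form $\langle w,x\rangle$ has $|\nabla^1|=|w|_2$, and its higher derivatives vanish. Thus $b_1\le\rho$.

The matrices after the first do not increase these seminorms. So \eqref{eq:mobius} for $p=\infty$, and Lemma~\ref{lem:layer} for $p=2$, give
\[
\frac1{b_{r+1}}\ge\frac1{b_r}-\frac1\sigma\qquad\text{whenever }b_r<\sigma,
\]
with the convention $1/0=\infty$. By induction, $1/b_r\ge3R'/\sigma$ for all $r\le R'$. Hence every pre-activation satisfies $[y_{r,a}]_\rho\le\sigma/4$.

\smallskip
We have shown that $\tilde f$ satisfies Condition~\ref{cond:main} with depth $R'$. Theorem~\ref{thm:main} gives $\norm{\tilde f-\Pi_D\tilde f}_\nu\le1/T\le\epsilon/2$, where
\[
D=\Big(R'\big\lceil40(R')^2\sigma^{-1}\log T\big\rceil\Big)^2\ge3 .
\]
Combining this with \eqref{eq:truncation} proves the lemma.
\end{proof}

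\appendix

\section{Missing proofs for the preliminaries}\label{app:missing}

\begin{proof}[Proof of Fact~\ref{fact:linear}]
Let $A=\sum_iw_ix_i\partial_i$ on the cube, and $A=\sum_iw_i\partial_i$ in Gaussian space. In both cases $A$ lowers the degree by one, and multiplication by $\ell$ equals $A+A^*$ on polynomials.

We have $|Aq|\le|\nabla^1q|$ pointwise. By \eqref{eq:parseval}, the map $A:\PP_D\to\PP_{D-1}$ therefore has norm at most $\sqrt D$. Its adjoint $A^*:\PP_{D-1}\to\PP_D$ has the same norm.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rules}]
In both spaces,
\[
\partial_i(g_1g_2)(x)=\partial_ig_1(x)\,g_2(\tau_ix)+g_1(x)\,\partial_ig_2(x).
\]
The operators attached to different positions of $\bi$ commute. Iterating this identity gives \eqref{eq:product}.

For $\phi(t)=t^N$, apply \eqref{eq:product} to $N$ copies of $y$, and group the terms according to their sequence $(I_1,\dots,I_l)$ of nonempty blocks. An empty block preceded by exactly $t$ nonempty blocks contributes the factor $y(x_t)$. Summing over the positions of the empty blocks gives the complete homogeneous symmetric polynomial of degree $N-l$ in $y(x_0),\dots,y(x_l)$. This is the divided difference of $t^N$, so \eqref{eq:chain} holds for all polynomials.

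For fixed $x$ and $\bi$, both sides of \eqref{eq:chain} depend only on finitely many derivatives of $\phi$ at finitely many points. The general case follows by Hermite interpolation.
\end{proof}

\begin{proof}[Proof of Fact~\ref{fact:smooth}]
The two functions differ by at most $\sigma\EE|G|\le\sigma$. Let $H_j$ be the $j$th monic Hermite polynomial, so that $\EE H_j(G)^2=j!$. Integration by parts shows that the $l$th derivative of the smoothed function is
\[
\sigma^{1-l}\,\EE\big[\phi'(t+\sigma G)H_{l-1}(G)\big].
\]
Its absolute value is at most $\sigma^{1-l}\sqrt{(l-1)!}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:fourier}]
The Taylor series of $\phi$ at real points extend it holomorphically to the strip $|\operatorname{Im}z|<\sigma$. For $|\theta|\le\sigma/2$, they give
\[
|\phi(t+\ii\theta)|\le|t|+\sigma\sum_{l\ge1}2^{-l}\le|t|+1 .
\]

Consider the entire function $\chi(z)=(2\pi)^{-1/2}\int_{-3T}^{3T}\ee^{-(z-w)^2/2}\dd w$. It satisfies $|\chi(t+\ii\theta)|\le\ee^{\theta^2/2}\chi(t)$. On the real line, $\chi$ is $6T$ times the density of $U+G$, where $U$ is uniform on $[-3T,3T]$ and independent of $G$. Hence, for $|\theta|\le\sigma/2$,
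\[
\int_\RR|(\phi\chi)(t+\ii\theta)|\dd t\le\ee^{1/8}\cdot6T\Big(\frac{3T}2+2\Big)\le18T^2 .
\]

Let $c(s)=\frac1{2\pi}\int(\phi\chi)(t)\ee^{-\ii st}\dd t$. The function $\phi\chi$ has Gaussian decay in the strip, so we may shift the contour by $\pm\ii\sigma/2$. This gives $|c(s)|\le3T^2\ee^{-\sigma|s|/2}$. By Fourier inversion, $\int c(s)\ee^{\ii st}\dd s=\phi(t)\chi(t)$.

For $|t|\le T$, we have $|\phi(t)|\le T$ and $0\le1-\chi(t)\le\Pr[|G|>2T]\le2\ee^{-2T^2}$. The lemma follows.
\end{proof}

\section{Testable learning}\label{app:learning}
The argument follows the moment-based scheme of~\cite{RV23,GKK23}, with a one-sided spectral test as in~\cite{GSSV24}. We use two standard results.
\begin{enumerate}
\item Hypercontractivity~\cite{OD14}: for both choices of $\mu$, every real $q\in\PP_D$ satisfies $\EE_\mu q^4\le9^D(\EE_\mu q^2)^2$.
\item Uniform convergence for classes of bounded pseudo-dimension~\cite{AB99}: take an $N$-dimensional space of real functions, and clip its members to $[-1,1]$. For any distribution on $\Omega\times[-1,1]$, given $O(N\alpha^{-2}\log(1/\alpha))$ samples, with probability at least $0.95$ all the clipped functions have empirical loss within $\alpha$ of their true loss.
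\end{enumerate}

\begin{proof}[Proof of Corollary~\ref{cor:learning}]
Put $\alpha=\epsilon/8$ and $D=k/2$. Let $q_1,\dots,q_N$ be the orthonormal Fourier--Walsh or Hermite basis of $\PP_D$, so that $N\le(n+1)^D$.

The algorithm draws $S=C\big(N^29^D+N\alpha^{-2}\log(1/\alpha)\big)$ samples, where $C$ is a large constant. It computes the empirical Gram matrix $\Gamma$ of the basis, and rejects unless $\Gamma\preceq4I$. Otherwise it finds a real polynomial in $\PP_D$ of least empirical loss, and outputs its clipping $\hat f$.

Suppose that the marginal is $\mu$. By hypercontractivity, the squared Frobenius norm of $\Gamma-I$ has expectation at most $N^29^D/S$. Markov's inequality then proves the first claim.

For the second claim, fix $f\in\mathcal F$ whose loss is within $\alpha$ of the infimum, and let $P$ be the polynomial given by Theorem~\ref{thm:approx}. Write $\widehat\err$ for the empirical loss. If the algorithm accepts, then the empirical distribution of the inputs is $D$-dominated. So $f-P$ has empirical $L^2$ norm at most $\alpha$. Clipping does not increase the loss, and $\widehat\err(f)\le4$. Therefore
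\[
\widehat\err(\hat f)\le\widehat\err(P)\le\Big(\sqrt{\widehat\err(f)}+\alpha\Big)^2\le\widehat\err(f)+5\alpha .
\]
By uniform convergence and Hoeffding's inequality, with probability at least $0.9$ the empirical losses of $f$ and of all clipped polynomials are within $\alpha$ of their true losses. On this event, acceptance implies $\err(\hat f)\le\inf_{\mathcal F}\err+8\alpha$.
\end{proof}

\section{Lower bounds}\label{app:lower}
\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(1) Take $n=1$ and $N=\lceil(k+1)/2\rceil$. Gauss quadrature gives a probability measure $\nu$ on the zeros of $H_N$ that matches $2N-1\ge k$ moments~\cite{Sze75}. The function $u=H_N\ee^{-t^2/4}$ solves
\[
u''+\Big(N+\frac12-\frac{t^2}4\Big)u=0 .
\]
By Sturm comparison, the zeros are at least $g=\pi/\sqrt{N+1/2}<2.6$ apart.

Let $\psi(t)$ be the distance from $t$ to the set of zeros. The interval $[-3,3]$ contains at most $6/g+1$ zeros. So the points of $[-2,2]$ where $\psi<g/10$ have total length at most $(6/g+1)g/5<2$. It follows that $\EE_\mu\psi=\Omega(g)$, whereas $\EE_\nu\psi=0$.

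The function $L\psi$ is computed by one neuron with weight $L$ and the $1$-Lipschitz activation $t\mapsto L\psi(t/L)$. Its mean changes by $\Omega(L/\sqrt{k+1})$, which proves the claim.

\smallskip
(2) Let $\phi(t)=\EE|t+G|$. This function is even, and it is $1$-analytic by Fact~\ref{fact:smooth}. It also satisfies $\phi(t)\ge|t|$ and $\phi(0)\le1$. For $c>0$ and $s_1,s_2\in\{\pm1\}$,
\[
\frac1{\sqrt2}\left(\phi\Big(\frac{cs_1+cs_2}{\sqrt2}\Big)-\phi\Big(\frac{cs_1-cs_2}{\sqrt2}\Big)\right)=c's_1s_2,\qquad\text{where }c'=\frac{\phi(\sqrt2c)-\phi(0)}{\sqrt2}\ge c-1 .
\]
This gadget consists of an orthogonal map, the activation, and a linear map of norm $1$.

Let $n=2^{R-1}$. Multiply the input by $R$, and arrange the gadgets in a binary tree with $R-1$ levels. Merge consecutive linear maps, and give the output neuron the identity activation. We obtain a network of depth $R$ and width $n$, with $\norm{W_1}=R$ and $\norm{W_r}\le1$ for $r\ge2$. On the cube it computes $c\,x_1\cdots x_n$ for some $c\ge1$.

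Its mean under $\mu$ is $0$. Under the uniform distribution on $\{x:x_1\cdots x_n=1\}$, which is $(n-1)$-wise independent, its mean is $c$.
\end{proof}

\end{document}
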